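\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{S^*}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\last}{top}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal Robustness under an Unknown Knapsack Constraint]{The Optimal Robustness Factor for Submodular Maximization under an Unknown Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider packing policies for a monotone submodular objective and a knapsack whose capacity is unknown. Klimm and Knaack obtained a deterministic policy whose robustness factor falls from $1/2$ to $\approx 0.358$ as the curvature $c$ of the objective grows from $0$ to $1$. We prove that every instance admits a deterministic policy with robustness factor $1/2$, and that this is best possible for every curvature. More generally, any $\beta$-approximation algorithm for known capacities can be turned, with polynomial overhead, into a policy with robustness factor $\beta/2-\eps$.

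The policy with factor $1/2$ needs exponential time in general. For polynomial time, we give a greedy policy with robustness factor $2/(2+c+\sqrt{c^2+4})$. This exceeds the previous bound for every $c>0$ and equals $(3-\sqrt5)/2\approx 0.382$ for $c=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a finite set of items with sizes $s(i)>0$, and let $f\colon 2^N\to\mathbb{R}_{\geq0}$ be normalized, monotone, and submodular. For a capacity $B>0$, the submodular knapsack problem is
\begin{equation}\label{eq:problem}
\text{maximize } \Bigl\{ f(S) \Bigm| S\subseteq N \text{ and } \sum_{i\in S}s(i)\leq B\Bigr\}.
\end{equation}
When $B$ is part of the input, an approximation guarantee of $1-1/e$ is achievable in polynomial time (Sviridenko~\cite{Sviridenko}), and no better one is unless $\mathsf{P}=\mathsf{NP}$ (Feige~\cite{Feige}). Finer guarantees are often stated in terms of the \emph{curvature} $c\in[0,1]$ of Conforti and Cornu\'ejols~\cite{CC}, which measures how far $f$ is from being additive.

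We study \eqref{eq:problem} when the items and the objective are known but the capacity is not. Items are tried one at a time. An item that fits stays in the knapsack for good, and an item that does not fit is discarded. A \emph{policy} $\Pi$ is a deterministic rule that selects the next item from the outcomes of the earlier attempts. Write $\Pi(B)$ for the set that it packs when the capacity is $B$, and $\OPT(B)$ for an optimal solution of \eqref{eq:problem}. The policy is \emph{$\alpha$-optimal} if
\[
f(\Pi(B))\geq\alpha\, f(\OPT(B))\qquad\text{for all } B>0,
\]
and the largest such $\alpha$ is its \emph{robustness factor}.

Disser et al.~\cite{DKMS} settled the additive case, where the best robustness factor is $1/2$. For submodular objectives, the first constant factor, $2(1-1/e)/21\approx0.06$, is due to Kawase et al.~\cite{KSF}. Klimm and Knaack~\cite{KK} gave a polynomial policy that, for curvature $c\in(0,1]$, achieves
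\begin{equation}\label{eq:old}
\alpha_{\mathrm{KK}}(c)=\frac{1-e^{-cx}}{c},\qquad\text{where $x\in(0,1)$ solves}\quad \frac{1-e^{-cx}}{c}=\frac{1-x}{1+c(1-x)}.
\end{equation}
This is $\approx0.358$ for $c=1$ and less than $1/2$ for every $c>0$. We are not aware of a better guarantee, even for policies of unrestricted running time.

\subsection{Our Results and Techniques}

Our main result, Theorem~\ref{thm:main}, closes the gap. Every instance admits a $1/2$-optimal policy, and there is no curvature for which a larger factor can be guaranteed. In the worst case, not knowing the capacity thus costs exactly as much for submodular objectives as for additive ones.

We prove a more general statement. Given any list of sets, there is a policy that obtains, for every capacity, half the value of each listed set that fits. Its running time is polynomial in the number of items and the length of the list. Listing all subsets of $N$ gives the main result. Listing the outputs of a $\beta$-approximation algorithm gives a $(\beta/2-\eps)$-optimal policy (Corollary~\ref{cor:blackbox}).

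The $1/2$-optimal policy takes exponential time, and we do not know whether the factor $1/2$ is attainable in polynomial time for all submodular functions. We do improve on \eqref{eq:old} in polynomial time as well. Theorem~\ref{thm:greedy} gives a polynomial policy with robustness factor
\begin{equation}\label{eq:new}
\alpha(c)=\frac{2}{2+c+\sqrt{c^2+4}},
\end{equation}
and $\alpha(c)>\alpha_{\mathrm{KK}}(c)$ for all $c\in(0,1]$; see Table~\ref{tab:factors}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
curvature $c$ & $0$ & $0.2$ & $0.4$ & $0.6$ & $0.8$ & $1$\\ \hline
Klimm and Knaack~\cite{KK}, polynomial & $0.5$ & $0.465$ & $0.433$ & $0.405$ & $0.380$ & $0.358$\\
Theorem~\ref{thm:greedy}, polynomial & $0.5$ & $0.475$ & $0.450$ & $0.427$ & $0.404$ & $0.382$\\
Theorem~\ref{thm:main}, best possible & $0.5$ & $0.5$ & $0.5$ & $0.5$ & $0.5$ & $0.5$
\end{tabular}
\medskip
\caption{Guarantees of deterministic policies, rounded to three digits.}
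\label{tab:factors}
\end{table}

The polynomial policy, presented in Section~\ref{sec:greedy}, moves one item of the greedy order to the front. This device goes back to the swap items of Disser et al.~\cite{DKMS} and the indispensable items of Klimm and Knaack~\cite{KK}. Both papers choose the item so as to imitate a greedy algorithm that knows the capacity. We choose it by comparing the greedy prefixes with an upper bound on the optimum.

The optimal policy, presented in Section~\ref{sec:optimal}, does not use the greedy order. It evaluates a set $T$ of total size $s(T)$ at a scale $D>0$ by the rate
\[
\psi_D(T)=\frac{f(T)}{s(T)+\max\{s(T),D\}},
\]
and guarantees a value of $B\,\psi_B(T)$ whenever each single item of $T$ fits into the capacity~$B$. If all of $T$ fits, this is at least $f(T)/2$. The stronger guarantee is what allows an induction over the items, because of the following dichotomy. If a set of maximum rate at scale $D$ has only items smaller than $D$, it remains a usable benchmark when the remaining capacity is $D$. Otherwise, some set of maximum rate has half of its value in a single item, and it is safe to pack that set with this item first.

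\subsection{Further Related Work}

For $c=1$, the bound \eqref{eq:old} is the guarantee of Wolsey's greedy algorithm~\cite{Wolsey} for a known capacity. Klimm and Knaack~\cite{KK} show that \eqref{eq:old} is the exact guarantee of this algorithm for every curvature. M\"unch et al.~\cite{MRV} assume that every item fits into the empty knapsack. They compute a fixed order that matches Wolsey's algorithm for each such capacity, even if the packing ends at the first item that does not fit. Theorem~\ref{thm:greedy} achieves the factor \eqref{eq:new} in their setting too. Without the assumption on the sizes, no constant factor is possible when the packing ends at the first failure, and Megow and Mestre~\cite{MM} approximate the best factor of each instance instead. Kawase et al.~\cite{KSF} also give a randomized policy with factor $(1-1/e)/2$.

For unit sizes, the greedy order is $(1-1/e)$-optimal (Nemhauser et al.~\cite{NWF}). Bienkowski et al.~\cite{BBBCDL} recently improved this to $\approx 0.728$ when the running time is unrestricted. Like the policy of Section~\ref{sec:optimal}, their algorithm adds whole sets that maximize a ratio of value to size. Their ratio and analysis are different, as items of unit size cannot block one another.

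\section{Preliminaries}

\subsection{Submodular Functions}
We abbreviate $f(i)=f(\{i\})$ and $f(i\mid S)=f(S\cup\{i\})-f(S)$. All objectives are \emph{normalized}, \emph{monotone}, and \emph{submodular}, that is, $f(\emptyset)=0$ and $f(i\mid S)\geq f(i\mid T)\geq0$ whenever $S\subseteq T$ and $i\notin T$. Standard consequences are $f(S\cup T)\leq f(S)+f(T)$ and
\begin{equation}\label{eq:marginals}
f(S\cup T)\leq f(T)+\sum_{i\in S\setminus T}f(i\mid T)\qquad\text{for all } S,T\subseteq N.
\end{equation}
For $A\subseteq N$, the function $f_A(S)=f(S\cup A)-f(A)$ on the subsets of $N\setminus A$ is again normalized, monotone, and submodular.

\subsection{Curvature}
Items of value zero never contribute, so we assume that $f(i)>0$ for all items of the input. The curvature of $f$ is $c=1-\min_{i\in N}f(i\mid N\setminus\{i\})/f(i)$. By submodularity, $f(i\mid S)\geq(1-c)f(i)$ whenever $i\notin S$. Adding the items of $T\setminus S$ one by one therefore gives
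\begin{equation}\label{eq:curvature}
f(S\cup T)\geq f(S)+(1-c)\sum_{i\in T\setminus S}f(i)\qquad\text{for all } S,T\subseteq N.
\end{equation}
This inequality remains true, with the same $c$, when items are deleted from $N$.

\subsection{Policies for an Unknown Knapsack Constraint}
Let $n=|N|$ and $s(S)=\sum_{i\in S}s(i)$. If the set $S$ has been packed, an item $i$ \emph{fits} if $s(S)+s(i)\leq B$. Our policies may stop before all items have been tried. By monotonicity, trying the remaining items in any order preserves all guarantees. The objective is accessed through a value oracle, and a policy is \emph{polynomial} if its next item can always be computed in polynomial time.

\section{Unknown Capacity and the Greedy Order}
\label{sec:greedy}

Throughout this section, let
\[
d=\frac{c+\sqrt{c^2+4}}{2}\geq1\qquad\text{and}\qquad r=1+d=\frac{1}{\alpha(c)}.
\]
Since $d^2=cd+1$, we have
\begin{equation}\label{eq:identities}
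d-c=\frac1d\qquad\text{and}\qquad r-c=\frac rd.
\end{equation}
The \emph{greedy order} $i_1,\dots,i_n$ of $N$ has the prefixes $G_j=\{i_1,\dots,i_j\}$, where $i_j$ maximizes $f(i\mid G_{j-1})/s(i)$ over $i\in N\setminus G_{j-1}$ and ties are broken arbitrarily. We write $s_j=s(i_j)$ and $\rho_j=f(i_j\mid G_{j-1})/s_j$. Then $f(G_j)=\sum_{\ell\leq j}\rho_\ell s_\ell$, and submodularity gives $\rho_1\geq\dots\geq\rho_n\geq0$.

\subsection{Critical Items}

Every step of the greedy order yields an upper bound on the optimum. The argument is the usual one for functions of bounded curvature; compare~\cite{CC,KK}.

\begin{lemma}\label{lem:upper}
For all $j\in\{1,\dots,n\}$ and $B>0$,
\[
f(\OPT(B))\leq U_j(B):=\rho_jB+\sum_{\ell<j}s_\ell\max\{c\rho_\ell,\ \rho_\ell-\rho_j\}.
\]
\end{lemma}

\begin{proof}
Let $S=\OPT(B)$. We bound $f(S\cup G_{j-1})$ from below by \eqref{eq:curvature} and $f(i_\ell)\geq\rho_\ell s_\ell$, and from above by \eqref{eq:marginals} and the choice of $i_j$. This gives
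\[
f(S)+(1-c)\sum_{\ell<j,\ i_\ell\notin S}\rho_\ell s_\ell\ \leq\ \sum_{\ell<j}\rho_\ell s_\ell+\rho_j\Bigl(B-\sum_{\ell<j,\ i_\ell\in S}s_\ell\Bigr).
\]
After solving for $f(S)$, an index $\ell<j$ contributes $c\rho_\ell s_\ell$ if $i_\ell\notin S$, and $(\rho_\ell-\rho_j)s_\ell$ otherwise.
\end{proof}

We single out the items for which this bound does not justify following the greedy order.

\begin{definition}
The item $i_j$ is \emph{critical} if $U_j(s(G_j))>r\,f(G_{j-1})$.
\end{definition}

The item $i_1$ is always critical. The next lemma shows that a critical item can be packed ahead of all its predecessors.

\begin{lemma}\label{lem:critical}
Let $i_k$ be critical, let $j<k$, and let $B=s_k+s(G_j)$. Then
\[
f(\OPT(B))\leq r\,f(G_{j-1}\cup\{i_k\}).
\]
\end{lemma}

\begin{proof}
If $\rho_k=0$, then $U_k$ is constantly $f(G_{k-1})$ and $i_k$ is not critical. We may therefore scale $f$ so that $\rho_k=1$, and then $\rho_\ell\geq1$ for all $\ell<k$. By submodularity, $f(G_{j-1}\cup\{i_k\})\geq f(G_{j-1})+s_k$. In view of Lemma~\ref{lem:upper}, it suffices to prove
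\begin{equation}\label{eq:goal}
\min\{U_j(B),U_k(B)\}\leq r\bigl(f(G_{j-1})+s_k\bigr).
\end{equation}
For $\rho\geq1$, put $u(\rho)=\max\{c\rho,\rho-1\}$ and $h(\rho)=r\rho-1-u(\rho)$. That $i_k$ is critical means precisely that
\begin{equation}\label{eq:large}
s_k>\sum_{\ell<k}s_\ell\,h(\rho_\ell).
\end{equation}
From \eqref{eq:identities} we obtain
\begin{align}
h(\rho)&=\min\Bigl\{\frac{r\rho}{d}-1,\ d\rho\Bigr\}>0,\label{eq:h}\\
d\,h(\rho)-u(\rho)&=d(r\rho-1)-r\,u(\rho)=\min\Bigl\{\frac{r\rho}{d}-d,\ r(d-1)\rho+1\Bigr\}.\label{eq:dh}
\end{align}
The expression \eqref{eq:dh} is non-negative for $\rho\geq1$, because $r/d-d=1-c$. It is at least $1$ for $\rho\geq d$, because $r-d=1$.

First suppose that $\rho_j\geq d$. Using $f(G_{j-1})\geq s(G_{j-1})$ and \eqref{eq:large}, we get
\begin{align*}
r\bigl(f(G_{j-1})+s_k\bigr)-U_k(B)&=r f(G_{j-1})-s(G_{j-1})-s_j+d\,s_k-\sum_{\ell<k}s_\ell\,u(\rho_\ell)\\
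&\geq-s_j+\sum_{\ell<k}s_\ell\bigl(d\,h(\rho_\ell)-u(\rho_\ell)\bigr).
\end{align*}
All terms of the last sum are non-negative, and the term for $\ell=j$ is at least $s_j$. Hence \eqref{eq:goal} holds.

Now suppose that $1\leq\rho_j<d$. Since $\rho_j\leq\rho_\ell$ for $\ell<j$ and $1+c\leq r$,
\[
U_j(B)=\rho_j(s_k+s_j)+\sum_{\ell<j}s_\ell\max\{c\rho_\ell+\rho_j,\ \rho_\ell\}\leq\rho_j(s_k+s_j)+r f(G_{j-1}).
\]
It remains to show that $\rho_js_j\leq(r-\rho_j)s_k$. By \eqref{eq:large} and \eqref{eq:h} we have $s_k\geq s_jh(\rho_j)$, so it is enough that $(r-\rho)h(\rho)\geq\rho$ for all $\rho\in[1,d]$. For the first term of the minimum in \eqref{eq:h}, this follows from
\[
(r-\rho)\Bigl(\frac{r\rho}{d}-1\Bigr)-\rho=\frac rd\,(\rho-1)(d-\rho)\geq0.
\]
For the second term, it follows from $r-\rho\geq1$ and $d\geq1$.
\end{proof}

\subsection{A Polynomial Policy}

Algorithm~\ref{alg:greedy} begins with the last critical item. The numbers $c$, $d$, and $r$ are those of the input and are not updated when items are discarded.

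\begin{algorithm}[ht]
\caption{The greedy policy}\label{alg:greedy}
\begin{algorithmic}[1]
\While{$N\neq\emptyset$}
\State compute the greedy order of $N$ and its last critical item $i_k$
\State try $i_k$
\If{$i_k$ fits}
\State try the other items in greedy order until one does not fit, and \textbf{stop}
\EndIf
\State $N\gets N\setminus\{i_k\}$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
For objectives of curvature $c\in[0,1]$, Algorithm~\ref{alg:greedy} is a polynomial policy that is $\alpha(c)$-optimal. Moreover, $\alpha(c)>\alpha_{\mathrm{KK}}(c)$ for all $c\in(0,1]$.
\end{theorem}

\begin{proof}
The policy computes at most $n$ greedy orders, and comparisons with $r$ can be made exactly by means of the quadratic equation for $d$. Hence it is polynomial.

Fix a capacity $B$. An item that is discarded while the knapsack is empty is larger than $B$, so its removal does not change the optimum. We may thus assume that the first item $i_k$ fits. If all other items fit too, the packing is optimal. Otherwise, let $i_j$ be the first item that does not fit. If $j<k$, the policy has packed $G_{j-1}\cup\{i_k\}$ and $B<s_k+s(G_j)$, so Lemma~\ref{lem:critical} gives $f(\OPT(B))\leq r f(\Pi(B))$. If $j>k$, the policy has packed $G_{j-1}$ and $B<s(G_j)$. As $i_j$ is not critical, Lemma~\ref{lem:upper} gives $f(\OPT(B))\leq U_j(s(G_j))\leq r f(G_{j-1})$.

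For the comparison, let $c>0$, let $y=\alpha_{\mathrm{KK}}(c)$, and let $x$ be as in \eqref{eq:old}. Then $y=(1-e^{-cx})/c<x$, and therefore
\[
\frac1y=c+\frac{1}{1-x}>c+\frac{1}{1-y}.
\]
The function $t\mapsto1/t-1/(1-t)$ is strictly decreasing on $(0,1)$, and by \eqref{eq:identities} its value at $t=1/r$ is $r-r/d=c$. Thus $y<1/r=\alpha(c)$.
\end{proof}

If every item fits into the empty knapsack, the policy follows one fixed order and stops at the first failure, as required in the setting of M\"unch et al.~\cite{MRV}.

The analysis is tight. For $c\in(0,1]$ and a small $\eps>0$, take items $i_1,i_2,i_3$ with sizes $1,\ d,\ r-\eps$ and values $d,\ d,\ d(r-\eps)$. Let $f(S)$ be the sum of the values in $S$, reduced by $cd$ if $S$ contains both $i_1$ and $i_3$. This function is monotone and submodular and has curvature $c$. The sequence $i_1,i_2,i_3$ is a greedy order with $\rho_1=d$, $\rho_2=1$, and $\rho_3=(r-d\eps)/(r-\eps)<1$. As $cd=d^2-1>d-1$, we find for small $\eps$ that
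\[
U_2(s(G_2))=r+cd=r f(G_1)\qquad\text{and}\qquad U_3(s(G_3))<2r+2cd=r f(G_2).
\]
So only $i_1$ is critical. For $B=r-\eps$, the policy obtains the value $d$, while $f(i_3)=d(r-\eps)$.

\section{Unknown Capacity and the Optimal Robustness Factor}
\label{sec:optimal}

In this section we construct a policy that competes with a given family of sets. The construction does not use the curvature. It also allows items of value zero, which may arise when $f$ is replaced by $f_A$.

Fix an order of the items by non-decreasing size. For a non-empty set $T$, let $\last(T)$ be its last item in this order, and let $m(T)=s(\last(T))$ be the largest size in $T$. We call a family $\F\subseteq2^N$ \emph{closed} if it contains $\emptyset$ and all singletons, and if $T\setminus\{\last(T)\}\in\F$ for every non-empty $T\in\F$. The main example is $\F=2^N$. Any list of $L$ sets is contained in a closed family of at most $n(L+1)+1$ sets.

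For a closed family $\F$, an item $a$, and a set $A\subseteq N$, let
\[
\F-a=\{T\in\F\mid a\notin T\}\qquad\text{and}\qquad\F/A=\{T\setminus A\mid T\in\F\}.
\]
These are closed families on $N\setminus\{a\}$ and $N\setminus A$, respectively. For $\F-a$ this is clear. For $\F/A$, let $T\in\F$ be such that $T'=T\setminus A$ is non-empty. Repeatedly delete the last item of $T$ until $\last(T')$ has been deleted. The result is a set $T''\in\F$ with $T''\setminus A=T'\setminus\{\last(T')\}$.

\subsection{Pivotal Sets}

Let $N\neq\emptyset$ and let $\F$ be closed. For $D>0$, define
\[
\psi_D(T)=\frac{f(T)}{s(T)+\max\{s(T),D\}}\qquad\text{and}\qquad\Psi(D)=\max_{T\in\F}\psi_D(T).
\]
Both quantities are non-increasing in $D$, and $\psi_D(T)=f(T)/(2s(T))$ for all $D\leq s(T)$.

\begin{definition}
A non-empty set $A\in\F$ is \emph{pivotal} if $\psi_D(A)=\Psi(D)$ for $D=m(A)$. A \emph{start set} is a pivotal set $A$ for which $m(A)$ is maximum and, subject to this, $|A|$ is minimum.
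\end{definition}

\begin{lemma}\label{lem:pivotal}
Let $D>0$ and let $T\in\F$ be non-empty. If $\psi_D(T)=\Psi(D)$ and $m(T)\geq D$, then $T$ is pivotal. In particular, a start set exists.
\end{lemma}

\begin{proof}
Since $D\leq m(T)\leq s(T)$, we have $\psi_{m(T)}(T)=\psi_D(T)=\Psi(D)\geq\Psi(m(T))$. For the second statement, let $D$ be the smallest size of an item. As $\psi_D(\emptyset)=0$, the maximum $\Psi(D)$ is attained by a non-empty set, and this set is pivotal.
\end{proof}

For the rest of this subsection, fix a start set $A$ and write
\[
a=\last(A),\qquad m=s(a),\qquad\theta=\Psi(m).
\]
By the definitions,
\begin{equation}\label{eq:start}
f(A)=2\theta\,s(A)\qquad\text{and}\qquad f(T)\leq\theta\bigl(s(T)+\max\{s(T),m\}\bigr)\quad\text{for all }T\in\F.
\end{equation}
The following lemma protects the policy when $a$ fits but $A$ does not.

\begin{lemma}\label{lem:half}
We have $f(a)\geq f(A)/2$.
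\end{lemma}

\begin{proof}
The set $T=A\setminus\{a\}$ belongs to $\F$, and $f(a)\geq f(A)-f(T)$ by submodularity. Suppose that $s(T)>m$. Then \eqref{eq:start} gives $f(T)\leq2\theta s(T)$ and hence $f(a)\geq2\theta m$. So $\{a\}$ is pivotal, which contradicts the minimality of $|A|$. Therefore $s(T)\leq m$, and \eqref{eq:start} gives $f(T)\leq\theta(s(T)+m)=\theta s(A)=f(A)/2$.
\end{proof}

Packing $A$ uses up capacity and lowers the marginal values of other sets. The next lemma shows that the value of $A$ makes up for both losses. We write $\psi^A_D$ for the rate defined with $f_A$ in place of $f$.

\begin{lemma}\label{lem:step}
For all $D>m$ and $T\in\F$,
\[
f(A)+D\,\psi^A_D(T\setminus A)\geq\bigl(s(A)+D\bigr)\,\psi_D(T).
\]
\end{lemma}

\begin{proof}
First suppose that $s(T)\leq m$. The function $t\mapsto(t+m)/(t+D)$ is increasing for $t\geq0$, and $s(T)\leq m\leq s(A)$. Thus \eqref{eq:start} yields
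\[
\psi_D(T)\leq\theta\,\frac{s(T)+m}{s(T)+D}\leq\theta\,\frac{s(A)+m}{s(A)+D}\leq\frac{f(A)}{s(A)+D},
\]
and the claim follows because $\psi^A_D(T\setminus A)\geq0$.

Now suppose that $s(T)>m$. Then $f(T)\leq2\theta s(T)$ by \eqref{eq:start}, that is,
\begin{equation}\label{eq:denser}
s(T)f(A)\geq s(A)f(T).
\end{equation}
Let $M=s(T)+\max\{s(T),D\}$. The denominator of $\psi^A_D(T\setminus A)$ is at most $M$. Its numerator $f(T\cup A)-f(A)$ is non-negative and at least $f(T)-f(A)$. Using $M-D\geq s(T)$ and then \eqref{eq:denser}, we obtain
\begin{align*}
f(A)+D\,\psi^A_D(T\setminus A)&\geq\frac{(M-D)f(A)+Df(T)}{M}\\
&\geq\frac{s(T)f(A)+Df(T)}{M}\geq\bigl(s(A)+D\bigr)\frac{f(T)}{M}.\qedhere
\end{align*}
\end{proof}

\subsection{An Optimal Policy}

Algorithm~\ref{alg:pack} packs a start set, beginning with its largest item, and then treats the remaining items as a new instance.

\begin{algorithm}[ht]
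\caption{The policy for a closed family $\F$}\label{alg:pack}
\begin{algorithmic}[1]
\Procedure{Pack}{$N,f,\F$}
\If{$N=\emptyset$} \textbf{stop}
\EndIf
\State compute a start set $A$ and let $a\gets\last(A)$
\State try $a$
\If{$a$ does not fit}
\State \Call{Pack}{$N\setminus\{a\},\,f,\,\F-a$}
\Else
\State try the items of $A\setminus\{a\}$ in any order, and \textbf{stop} if one does not fit
\State \Call{Pack}{$N\setminus A,\,f_A,\,\F/A$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

A start set is found by evaluating $\psi_D(T)$ for all $T\in\F$ and all item sizes $D$. Every recursive call removes an item, and the family never grows. Hence the running time is polynomial in $n$ and $|\F|$.

\begin{theorem}\label{thm:family}
Let $\F$ be closed and let $\Pi$ be the policy \textsc{Pack}$(N,f,\F)$. For every $B>0$ and every $T\in\F$ with $s(i)\leq B$ for all $i\in T$,
\[
f(\Pi(B))\geq B\,\psi_B(T).
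\]
In particular, $f(\Pi(B))\geq f(T)/2$ for every $T\in\F$ with $s(T)\leq B$.
\end{theorem}

\begin{proof}
We use induction on $|N|$, simultaneously for all objectives, closed families, and capacities. The case $N=\emptyset$ is trivial. Otherwise, let $A$ be the start set chosen by the policy, and let $a$, $m$, and $\theta$ be as above.

If $B<m$, then $a$ does not fit and $a\notin T$. So $T\in\F-a$, and the claim is the induction hypothesis for $(N\setminus\{a\},f,\F-a)$.

From now on let $B\geq m$. Then $a$ is packed and $\Psi(B)\leq\theta$. We prove the stronger inequality $f(\Pi(B))\geq B\,\Psi(B)$ and distinguish three ranges of $B$.

If $B<s(A)$, then Lemma~\ref{lem:half} and \eqref{eq:start} give
\[
f(\Pi(B))\geq f(a)\geq\theta\,s(A)\geq B\,\Psi(B).
\]

If $s(A)\leq B\leq s(A)+m$, then all of $A$ is packed and $B\leq2s(A)$. Hence
\[
f(\Pi(B))\geq f(A)=2\theta\,s(A)\geq B\,\Psi(B).
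\]

Finally, let $B>s(A)+m$. The policy packs $A$ and then runs on $(N\setminus A,f_A,\F/A)$ with the remaining capacity $D=B-s(A)>m$. Choose $R\in\F$ with $\psi_D(R)=\Psi(D)$. Every item of $R$ is smaller than $D$. Otherwise, $R$ would be pivotal by Lemma~\ref{lem:pivotal} and $m(R)\geq D>m$, contrary to the choice of $A$. The induction hypothesis therefore applies to the set $R\setminus A\in\F/A$ and the capacity $D$. Together with Lemma~\ref{lem:step}, it gives
\[
f(\Pi(B))\geq f(A)+D\,\psi^A_D(R\setminus A)\geq B\,\psi_D(R)=B\,\Psi(D)\geq B\,\Psi(B).
\]
This completes the induction. If $s(T)\leq B$, then $B\,\psi_B(T)=Bf(T)/(s(T)+B)\geq f(T)/2$.
\end{proof}

A first consequence is a reduction from unknown to known capacities.

\begin{corollary}\label{cor:blackbox}
Let the sizes be integers, and let $\beta\in(0,1]$ and $\eps>0$. Suppose that an algorithm returns, for every integer capacity $B$, a feasible set of value at least $\beta f(\OPT(B))$. Then there is a $\beta/(2+2\eps)$-optimal policy whose running time, counting each call of the algorithm as one step, is polynomial in $n$, $\log s(N)$, and $1/\eps$.
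\end{corollary}

\begin{proof}
Let $V$ consist of those numbers $(1+\eps)^kf(i)$, with $i\in N$ and $k$ an integer in $[0,\log_{1+\eps}n]$, that do not exceed $f(N)$. Fix $v\in V$. The algorithm obtains less than $\beta v$ for the capacity $0$ and at least $\beta v$ for the capacity $s(N)$. By bisection, we find an integer $B_v$ such that it obtains less than $\beta v$ for $B_v-1$ and returns a set $T_v$ with $f(T_v)\geq\beta v$ for $B_v$. The former implies $f(\OPT(B_v-1))<v$. As the sizes are integers, every $B$ with $f(\OPT(B))\geq v$ satisfies $B\geq B_v\geq s(T_v)$.

Let $\Pi$ be the policy of Theorem~\ref{thm:family} for the smallest closed family that contains all sets $T_v$. Consider a capacity $B$ with $\OPT(B)\neq\emptyset$, and let $i$ be a most valuable item of $\OPT(B)$. Then $f(i)\leq f(\OPT(B))\leq nf(i)$, so there is $v\in V$ with $v\leq f(\OPT(B))<(1+\eps)v$. The set $T_v$ fits into $B$, and thus $f(\Pi(B))\geq\beta v/2\geq\beta f(\OPT(B))/(2+2\eps)$.
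\end{proof}

For the matching upper bound we use the theorem of Disser et al.~\cite{DKMS} that, for every $\eps>0$, there is an instance with an additive objective for which no policy is $(1/2+\eps)$-optimal. We arrive at our main result.

\begin{theorem}\label{thm:main}
Every instance with a normalized, monotone, and submodular objective admits a $1/2$-optimal policy. For every $c\in[0,1]$ and $\eps>0$, there is an instance of curvature exactly $c$ that admits no $(1/2+\eps)$-optimal policy.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:family} with $\F=2^N$ and $T=\OPT(B)$.

For the second, take the additive instance $(N,s,f)$ of Disser et al.\ and add two items $p,q$ of size $s(N)+1$. The objective
\[
g(S)=f(S\cap N)+\min\bigl\{|S\cap\{p,q\}|,\ 2-c\bigr\}
\]
is normalized, monotone, and submodular, and its curvature is $c$. A policy for the new instance yields one for the old instance by treating every attempt to pack $p$ or $q$ as a failure. For $B\leq s(N)$, the two policies pack the same set and the two instances have the same optimum. In the old instance, every capacity $B>s(N)$ leads to the same packing and the same optimum as $B=s(N)$. A $(1/2+\eps)$-optimal policy for $g$ would therefore give one for $f$, which does not exist.
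\end{proof}

\end{document}
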